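# A short proof of Lalley's scaling limit for critical epidemics in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalley proved that critical SIS and SIR epidemics on $\mathbb Z$ converge, uniformly in space, to Dawson–Watanabe processes with killing. We give a short proof of all four cases at once, under a weaker hypothesis on the initial state. The epidemic solves a discrete heat equation whose two source terms, noise and killing, satisfy the same $\ell^2$ inequality. As a result, one Parseval identity replaces all local limit estimates, and no branching process is needed.

## 1. The theorem

**The epidemics.** Each site $x\in\mathbb Z$ holds $N$ individuals, of whom $Y_n(x)$ are infected at time $n$. An infection lasts one step. It passes to each susceptible individual at distance at most $1$, independently, with probability $1/(3N)$. Put
$$Pg(x)=\tfrac13\big(g(x-1)+g(x)+g(x+1)\big),\qquad \lambda_n=PY_n,\qquad q_n=1-\big(1-\tfrac1{3N}\big)^{3\lambda_n}.$$
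Given the history $\mathcal F_n$, the variables $Y_{n+1}(x)$, $x\in\mathbb Z$, are then independent, and
$$Y_{n+1}(x)\sim\operatorname{Bin}\big(N-R_n(x),\,q_n(x)\big),\qquad 
R_n=\begin{cases}\rho Y_n&\text{(SIS)},\\ Y_0+\dots+Y_n&\text{(SIR)}.\end{cases}\tag{1}$$

The parameter $\rho\in\{0,1\}$ records a convention. In Lalley's SIS model, as specified by his "standard coupling" [L], an individual infected at time $n$ can be infected again at time $n+1$. This is $\rho=0$. Forbidding immediate reinfection gives $\rho=1$. We treat both.

Let $k=N^{\alpha/2}$. Define $X^N(t,x/k)=Y_{\lfloor k^2t\rfloor}(x)/k$, and interpolate linearly in space.

**The limits.** Let $\mathcal B=C_0(\mathbb R)\cap L^1(\mathbb R)$, normed by the sum of the two norms, and let $\mathcal C=C([0,\infty),\mathcal B)$. Write $\langle g,\phi\rangle=\int g\phi\,dx$. A nonnegative process $X$ with paths in $\mathcal C$ is a *Dawson–Watanabe density with killing rate $\theta$* (and variance parameter $2/3$) if, for every $\phi\in C_c^2(\mathbb R)$,
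$$M_t(X)=\langle X_t-X_0,\phi\rangle-\int_0^t\big\langle X_s,\tfrac13\phi''-\theta_s\phi\big\rangle\,ds\tag{MP}$$
is a continuous local martingale with quadratic variation $Q_t(X)=\int_0^t\langle X_s,\phi^2\rangle\,ds$.

**Theorem.** *Let $\alpha_c=2/3$ for SIS and $\alpha_c=2/5$ for SIR, and let $0<\alpha\le\alpha_c$. Suppose the initial states are deterministic, $X^N(0,\cdot)\to f$ uniformly, and $X^N(0,x)\le Ae^{-|x|}$ for some constant $A$. Then $X^N\Rightarrow X$ in $D([0,\infty),\mathcal B)$, and hence in $D([0,\infty),C_b(\mathbb R))$. Here $X$ is the Dawson–Watanabe density with $X_0=f$ and*
$$\theta(t,x)=\begin{cases}0&\alpha<\alpha_c,\\ (\tfrac12+\rho)X(t,x)&\text{SIS},\ \alpha=2/3,\\ \int_0^tX(s,x)\,ds&\text{SIR},\ \alpha=2/5.\end{cases}\tag{2}$$

Theorem 1 of [L] is the case where $\rho=0$ and the initial densities have a common compact support.

## 2. Previous proofs and what is new

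Lalley [L] first proves sup-norm convergence of branching random walk densities, using genealogical moment recursions and theorems of Watanabe, Kesten and Shiga. He then couples the epidemic to a modified epidemic. Finally he proves convergence of its likelihood ratios, through convergence of stochastic integrals. Lalley and Zheng [LZ] extend the likelihood-ratio method to SIR epidemics in dimensions 2 and 3.

The other known route is that of Mueller and Tribe [MT] for the long-range contact process. Mountford, Vares and Xue [MVX] adapted it to a long-range model of SIR type. It uses a Green function representation, Kolmogorov's criterion and a martingale problem. I take this outline from [MT]; in the continuum it goes back to Walsh [W], and Fourier computation of heat-kernel increments is standard there. The work in this route lies in local limit estimates in weighted norms, Gronwall arguments for moments, and separate increment estimates for the various terms.

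The contribution here is to replace that work by three short observations.

1. Killing has a sign, so the largest $L^p$ norm $m$ of an occupation number satisfies $m\le Ak+C\sqrt{k(1+m)}$. This bounds every moment without induction, coupling or Gronwall's lemma.
2. Noise and killing satisfy the same $\ell^2$ inequality, (7) below. One Parseval identity therefore controls their increments in both space and time. The history dependence of SIR costs one triangle inequality.
3. Spatial decay need only be proved for the first moment. Cauchy–Schwarz transfers it to higher moments, so no weighted kernel estimate or bound on the range is needed.

These comparisons are with the proofs I know. I have not been able to search the literature, and references are from memory.

Besides basic weak convergence theory, we use three standard facts. Throughout, $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$.

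**(B) Burkholder's inequality** [B], followed by Minkowski's. For $p\ge2$ and martingale differences $d_i$,
$$\Big\|\sum d_i\Big\|_p^2\le C_p\Big\|\sum d_i^2\Big\|_{p/2}\le C_p\sum\|d_i\|_p^2 .$$

**(K) Kolmogorov's criterion** [RY, Theorem I.2.1 and its proof]. Let $v$ be a continuous random field on a rectangle $\Lambda\subset\mathbb R^2$ with $\|v(z)-v(z')\|_p\le K|z-z'|^\beta$. If $0<\gamma<\beta-2/p$, its Hölder seminorm satisfies $\mathbb E[v]_{\gamma,\Lambda}\le CK$. The constant $C$ depends only on $p,\beta,\gamma$ and the side lengths of $\Lambda$.

**(U) Uniqueness.** For each rate in (2), the problem (MP) with $X_0=f$ has at most one solution in law.

Fact (U) concerns only the limit process, and [L] also quotes it when defining that process. The Appendix recalls its derivation from the classical case $\theta=0$.

## 3. A discrete heat equation

Define the killing, the noise and the conditional variance by
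$$D_n=\lambda_n-\mathbb E[Y_{n+1}\mid\mathcal F_n],\qquad \xi_n=Y_{n+1}-\mathbb E[Y_{n+1}\mid\mathcal F_n],\qquad V_n=\mathbb E[\xi_n^2\mid\mathcal F_n].$$
Then
$$Y_{n+1}=PY_n+\xi_n-D_n.\tag{3}$$
Let $G(n,x)=P^n(0,x)$ for $n\ge0$, and $G(n,x)=0$ for $n<0$. Iterating (3) gives
$$Y_n(x)=P^nY_0(x)+\sum_{j\ge0}\sum_yG(n-1-j,x-y)\,(\xi_j-D_j)(y).\tag{4}$$
The discrete counterpart of $\theta$ is
$$\Theta_n=\frac{k^2}{N}\Big(\frac{\lambda_n}2+R_n\Big).$$

**Lemma 1.** *At every $(n,x)$, with arguments suppressed:*

(a) $0\le D\le\lambda\Theta/k^2$;

(b) $\lambda\Theta/k^2-D\le\frac\lambda N(1+\lambda\Theta/k^2)$ *and* $0\le\lambda-V\le D+\lambda^2/N$;

(c) $\|\xi\|_p^2\le C_p(1+\|\lambda\|_p)$ *for* $p\ge2$.

*Proof.* Put $\delta=\lambda-Nq$. The Bonferroni inequalities for $3\lambda$ independent events of probability $1/(3N)$ give
$$\delta\ge0,\qquad 0\le\frac{\lambda^2}{2N}-\delta\le\frac{\lambda}{6N}+\frac{\lambda^3}{6N^2}.$$
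By (1), $D=\delta+Rq\ge0$, and
$$\frac{\lambda\Theta}{k^2}-D=\Big(\frac{\lambda^2}{2N}-\delta\Big)+\frac{R\delta}N .$$
This gives (a) and the first part of (b). The second part follows from $V=(\lambda-D)(1-q)$ and $q\le\lambda/N$.

Conditionally on $\mathcal F_n$, the variable $\xi$ is a binomial of mean at most $\lambda$, minus its mean. Hence, for $|s|\le1$,
$$\mathbb E[e^{s\xi}\mid\mathcal F_n]\le e^{\lambda(e^s-1-s)}\le e^{\lambda s^2}.$$
Taking $s=\pm(1+\lambda)^{-1/2}$ yields $\mathbb E[|\xi|^p\mid\mathcal F_n]\le C_p(1+\lambda)^{p/2}$, which implies (c). ∎

**Lemma 2.** *For integers $l\ge0$ and $z$,*
$$\sum_{n,x\in\mathbb Z}\big(G(n+l,x+z)-G(n,x)\big)^2\le C\sqrt{l+z^2}.$$
*In particular, taking $z=0$ and keeping the terms with $n<0$, we have $\sum_{j<l}\sum_xG(j,x)^2\le C\sqrt l$.*

*Proof.* For $n\ge0$, the Fourier transform of $G(n,\cdot)$ is $\psi^n$, where $\psi(\zeta)=(1+2\cos\zeta)/3$. Apply Parseval's identity in $x$, and sum the geometric series over $-l\le n<0$ and over $n\ge0$. The left side equals
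$$\frac1{2\pi}\int_{-\pi}^\pi\frac{(1-\psi^{2l})+|\psi^le^{iz\zeta}-1|^2}{1-\psi^2}\,d\zeta=\frac1\pi\int_{-\pi}^\pi\frac{1-\psi^l\cos z\zeta}{1-\psi^2}\,d\zeta .$$
The denominator is at least $\frac23(1-\psi)\ge c\zeta^2$. The last numerator is at most $2$, and also at most
$$l(1-\psi)+(1-\cos z\zeta)\le(l+z^2)\zeta^2.$$
Now use $\int_{\mathbb R}\min(2\zeta^{-2},b)\,d\zeta=4\sqrt{2b}$. ∎

## 4. The main estimate

Write $n_t=\lceil k^2t\rceil$ and fix $T\ge1$. From now on, constants $C,c>0$ may depend on $T$, $A$ and $p$, but not on $N$, $n$ or $x$. The hypothesis $\alpha\le\alpha_c$ says exactly that
$$k^3\le N\quad\text{(SIS)},\qquad k^5\le N\quad\text{(SIR)}.$$

**Lemma 3.** *For $p\ge2$, $n\le n_T$ and $x\in\mathbb Z$,*
$$P^nY_0(x)+\|Y_n(x)\|_p+\|\lambda_n(x)\|_p\le Ck\,e^{-c|x|/k},\tag{5}$$
$$\|\Theta_n(x)\|_p\le C,\qquad\|D_n(x)\|_p\le Ck^{-1}e^{-c|x|/k}.\tag{6}$$
*Moreover, let $a=(a_n(x))_{0\le n<n_T,\,x\in\mathbb Z}$ be deterministic and finitely supported, with $\ell^2$ norm $|a|$. Then*
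$$\Big\|\sum_{n,x}a_n(x)\xi_n(x)\Big\|_p+\Big\|\sum_{n,x}a_n(x)D_n(x)\Big\|_p\le C\sqrt k\,|a|.\tag{7}$$

*Proof.* **Size.** Let $m=\sup_{n\le n_T,\,x}\|Y_n(x)\|_p$. It is finite because $Y_n(x)\le N$. By conditional independence, the terms $a_n(x)\xi_n(x)$ are martingale differences when listed in lexicographic order of $(n,x)$. So (B) and Lemma 1(c) give
$$\Big\|\sum a\xi\Big\|_p\le C\sqrt{1+m}\;|a|.\tag{8}$$
Since $D\ge0$, formula (4) shows that
$$0\le Y_n(x)\le Ak+\sum_{j\ge 0}\sum_yG(n-1-j,x-y)\,\xi_j(y).$$
By Lemma 2, the squares of these coefficients sum to at most $C\sqrt{n_T}\le Ck$. Thus
$$m\le Ak+C\sqrt{k(1+m)},$$
and therefore $m\le Ck$. This holds for every $p\ge2$. With (8), it also bounds the first term of (7).

**Decay.** The functions $e^{\pm x/k}$ are eigenfunctions of $P$, with eigenvalue $\frac13(1+2\cosh\frac1k)\le e^{1/k^2}$. Also $Y_0(x)\le Ake^{\pm x/k}$ for both signs. Taking expectations in (4) gives
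$$\mathbb EY_n(x)\le P^nY_0(x)\le Ck\,e^{-|x|/k}.$$
By Cauchy–Schwarz and the size bound,
$$\mathbb EY_n(x)^p\le\big(\mathbb EY_n(x)\big)^{1/2}\big(\mathbb EY_n(x)^{2p-1}\big)^{1/2}\le Ck^pe^{-|x|/(2k)}.$$
Since $\lambda_n=PY_n$, this proves (5).

**Killing.** By (5) and the triangle inequality, $\|\Theta_n(x)\|_p$ is at most $Ck^3/N$ for SIS and at most $Ck^5/N$ for SIR. In each case it is bounded. Lemma 1(a) gives $\|D\|_p\le k^{-2}\|\lambda\|_{2p}\|\Theta\|_{2p}$, which completes (6). Finally,
$$\Big\|\sum aD\Big\|_p\le|a|\Big(\sum_{n<n_T}\sum_x\|D_n(x)\|_p^2\Big)^{1/2}\le C|a|\,\big(k^2\cdot k\cdot k^{-2}\big)^{1/2}=C\sqrt k\,|a|.\qquad∎$$

## 5. Tightness

Define $u^N$ and $h^N$ at the grid points by
$$u^N(n/k^2,x/k)=Y_n(x)/k,\qquad h^N(n/k^2,x/k)=P^nY_0(x)/k,$$
and interpolate linearly in each variable. Put $v^N=u^N-h^N$.

Increment bounds survive this interpolation. Indeed, suppose a function from an evenly spaced grid to a normed space has increments over distance $r$ bounded by $\omega(r)$, where $\omega\ge0$ is increasing and concave. Its linear interpolant satisfies the same bound within a cell, by concavity. It satisfies the bound $3\omega(r)$ everywhere, by splitting an interval at its first and last grid points. Interpolating in the other variable only takes convex combinations.

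**Proposition 4.** *The sequence $(u^N)$ is tight in $\mathcal C$.*

*Proof.* It suffices to work on $[0,T]$. By Arzelà–Ascoli, an equicontinuous family on $[0,T]\times\mathbb R$ that is dominated by a fixed multiple of $(1+x^2)^{-1}$ is relatively compact in $C([0,T],\mathcal B)$.

*The deterministic part.* The initial densities converge in $C_0(\mathbb R)$, so they are bounded and uniformly equicontinuous. Thus for each $\varepsilon>0$ there is a $K$ such that, for all $N,x,x'$,
$$|X^N(0,x)-X^N(0,x')|\le\varepsilon+K|x-x'|.$$
At grid points, $h^N(n/k^2,x)=\mathbb E\,X^N(0,x+S_n/k)$, where $S$ is the random walk with kernel $P$ started at $0$. Since $\mathbb E|S_{n+l}-S_n|\le\sqrt l$, the space and time increments of $h^N$ on the grid are at most $\varepsilon+K|x-x'|$ and $\varepsilon+K|t-t'|^{1/2}$ respectively. So $(h^N)$ is equicontinuous. By (5) it is dominated by $Ce^{-c|x|}$, and hence it is relatively compact.

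*The random part.* By (4), an increment of $kv^N$ between grid points has the form $\sum a(\xi-D)$, where $a$ is a difference of two translates of $G$. So (7) and Lemma 2 give
$$\|v^N(t,x)-v^N(t',x')\|_p\le C\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big),$$
first on the grid and then on all of $[0,T]\times\mathbb R$. By (5), also $\|v^N(t,x)\|_p\le Ce^{-c|x|}$. Hence, for $z,z'\in\Lambda_i=[0,T]\times[i,i+1]$,
$$\|v^N(z)-v^N(z')\|_p\le C\min\big(|z-z'|^{1/4},e^{-c|i|}\big)\le Ce^{-c|i|/2}\,|z-z'|^{1/8}.$$
Apply (K) with $p=32$ and $\gamma=1/20$. It shows that
$$H_N=\sum_{i\in\mathbb Z}(1+i^2)\,[v^N]_{\gamma,\Lambda_i}$$
has expectation bounded uniformly in $N$. Since $v^N(0,\cdot)=0$, on the event $\{H_N\le K\}$ the function $v^N$ lies in a fixed equicontinuous family dominated by $CK(1+x^2)^{-1}$. Markov's inequality finishes the proof. ∎

## 6. Proof of the Theorem

Suppose $u^N\Rightarrow X$ along a subsequence. Then $X\ge0$ and $X_0=f$. We show that $X$ solves (MP).

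Fix $\phi\in C_c^2(\mathbb R)$, put $\phi_k(x)=\phi(x/k)$, and let constants depend on $\phi$. With $\theta=\theta(u)$ given by (2), the expressions $M_t(u)$ and $Q_t(u)$ in (MP) are continuous functions of $u\in\mathcal C$. Define
$$M^N_t=\frac1{k^2}\sum_{n<n_t}\sum_x\xi_n\phi_k,\qquad Q^N_t=\frac1{k^3}\sum_{n<n_t}\sum_x\frac{V_n}k\,\phi_k^2 .$$
By conditional independence, $M^N$ and $(M^N)^2-Q^N$ are martingales for the filtration $(\mathcal F_{n_t})_{t\ge0}$. Each double sum has $O(k^3)$ terms. By (7), (5) and $V\le\lambda$, both $M_t^N$ and $Q_t^N$ are bounded in every $L^p$, uniformly in $N$.

We claim that, for each $t$,
$$M^N_t-M_t(u^N)\to0\quad\text{and}\quad Q^N_t-Q_t(u^N)\to0\qquad\text{in probability}.\tag{9}$$
By (3) and the symmetry of $P$,
$$M^N_t=\frac1k\sum_x\frac{Y_{n_t}-Y_0}{k}\,\phi_k-\frac1{k^3}\sum_{n<n_t}\sum_x\Big(\frac{Y_n}k\,k^2(P-I)\phi_k-kD_n\,\phi_k\Big).$$
Lemmas 1 and 3, together with $N\ge k^3$, give
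$$\mathbb E\Big|kD_n-\frac{\lambda_n}k\Theta_n\Big|+\mathbb E\Big|\frac{V_n}k-\frac{\lambda_n}k\Big|\le\frac Ck .$$
So we may replace $kD_n$ by $(\lambda_n/k)\Theta_n$ in $M_t^N$, and $V_n/k$ by $\lambda_n/k$ in $Q_t^N$. By Taylor's formula, $k^2(P-I)\phi_k(x)=\frac13\phi''(x/k)+o(1)$, uniformly in $x$.

Now restrict to the event that $u^N$ lies in a given compact subset of $\mathcal C$. Such a set is bounded and uniformly equicontinuous on $[0,t+1]\times\mathbb R$. Hence, uniformly in $n<n_t$ and $x$,
$$\lambda_n(x)/k=u^N(n/k^2,x/k)+o(1),\qquad \Theta_n(x)=\theta(u^N)(n/k^2,x/k)+o(1).$$
To see the second relation, write
$$\Theta_n=\frac{k^3}N\Big(\frac{\lambda_n}{2k}+\rho\frac{Y_n}k\Big)\ \ \text{(SIS)},\qquad 
\Theta_n=\frac{k^5}N\cdot\frac1{k^2}\Big(\frac{\lambda_n}{2k}+\sum_{j\le n}\frac{Y_j}k\Big)\ \ \text{(SIR)}.$$
The prefactor $k^3/N$ or $k^5/N$ equals $1$ if $\alpha=\alpha_c$, and tends to $0$ if $\alpha<\alpha_c$.

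On this event, then, the modified sums are Riemann sums for $M_t(u^N)$ and $Q_t(u^N)$, with errors that tend to zero uniformly. By Proposition 4 the event can be given probability arbitrarily close to $1$, uniformly in $N$. This proves (9).

Let $s<t$, and let $F$ be a bounded continuous function on $\mathcal C$ that depends only on the path up to time $s$. Then $F(u^N)$ is $\mathcal F_{n_s}$-measurable, so
$$\mathbb E\big[F(u^N)(M^N_t-M^N_s)\big]=0,$$
and likewise with $(M^N)^2-Q^N$ in place of $M^N$. These identities pass to the limit by (9), the continuous mapping theorem and the uniform $L^p$ bounds. Thus $M(X)$ and $M(X)^2-Q(X)$ are continuous martingales, and $X$ solves (MP).

By (U) and Proposition 4, the whole sequence $u^N$ converges in law to $X$. Finally, $X^N(t,\cdot)=u^N(\lfloor k^2t\rfloor/k^2,\cdot)$. Tightness in $\mathcal C$ therefore gives, for every $T$,
$$\sup_{t\le T}\|X^N(t,\cdot)-u^N(t,\cdot)\|_{\mathcal B}\to0\quad\text{in probability}.$$
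Hence $X^N\Rightarrow X$ in $D([0,\infty),\mathcal B)$. ∎

## Appendix: the standard proof of (U)

This is Dawson's Girsanov argument [D]; see also [P, §IV.1]. It uses two classical facts from [P, §II.5].

- For $\theta=0$ and any finite initial measure, (MP) has exactly one solution in law among continuous finite-measure-valued processes. This is super-Brownian motion.
- Local martingales with the quadratic variations in (MP) extend to an orthogonal martingale measure $M(ds,dx)$ with intensity $X_s(dx)\,ds$.

Let $X$ solve (MP) with $X_0=f$. We regard $\theta$ as a predictable functional of the measure-valued path, recovering the density as $\liminf_{j\to\infty} jX_t([x,x+1/j])$. Set
$$I_t=\int_0^t\langle X_s,\theta_s^2\rangle\,ds,\qquad\tau=K\wedge\inf\{t:I_t\ge K\}.$$
Since the paths lie in $\mathcal C$, the process $I$ is finite and continuous. So $\tau\to\infty$ as $K\to\infty$.

Because $I_\tau\le K$, Novikov's criterion shows that
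$$d\mathbb Q=\exp\Big(\int_0^\tau\!\!\int\theta\,dM-\tfrac12I_\tau\Big)\,d\mathbb P$$
defines a probability measure. By Girsanov's theorem, under $\mathbb Q$ the process $X$ solves (MP) with zero killing up to time $\tau$. Continue it after $\tau$ by a super-Brownian motion started from $X_\tau$. The resulting process $\tilde X$ solves the zero-killing problem, so it is a super-Brownian motion started from $f$. Up to time $\tau$, its martingale measure is $d\tilde M=dM-\theta X\,dx\,ds$.

Inverting the density gives, for bounded measurable $F$,
$$\mathbb E_{\mathbb P}F(X_{\cdot\wedge\tau})=\mathbb E_{\mathbb Q}\Big[F(\tilde X_{\cdot\wedge\tau})\exp\Big(-\int_0^\tau\!\!\int\theta\,d\tilde M-\tfrac12I_\tau\Big)\Big].$$
The right side is the expectation of a fixed functional of super-Brownian motion, so it is the same for every solution $X$. Letting $K\to\infty$ proves (U). ∎
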